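\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cau}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\hO}{\hat\Omega}
\newcommand{\hs}{\hat\sigma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Anisotropic reconstruction in the plane]{A short proof of the
reconstruction theorem for anisotropic conductivity in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an anisotropic conductivity $\hs$ on a bounded plane domain $\hO$,
possibly multiply connected. Henkin and Santacesaria showed how to obtain from
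its Dirichlet-to-Neumann operator a domain $\Omega$, an isotropic conductivity
$\sigma$, and the boundary values of a quasiconformal map $F:\hO\to\Omega$ with
$F_*\hs=\sigma$. We give a short proof which assumes no result on inverse
problems, not even the isotropic case. One Fredholm equation, solved by the
similarity principle, provides a potential for every polynomial phase. Linear
phases give $F$ and quadratic phases give $\sigma$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\hO\subset\R^2$ be a bounded Lipschitz domain. By a conductivity we mean a
Lipschitz function $\hs=(\hs^{ij})$ on the closure of $\hO$ whose values are
real, symmetric, positive definite matrices. Where $\hs$ is a multiple of the
identity $I$ we call it isotropic and identify it with a scalar. Every real
$f\in H^{1/2}(\partial\hO)$ is the trace of exactly one $u\in H^1(\hO)$ with
\begin{equation}\label{cond}
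\nabla\cdot(\hs\nabla u)=0,
\end{equation}
and the Dirichlet-to-Neumann operator is given by
\[
\langle\Lambda_{\hs}f,\varphi|_{\partial\hO}\rangle
=\int_{\hO}\hs\nabla u\cdot\nabla\varphi,\qquad \varphi\in H^1(\hO).
\]
Thus $\Lambda_{\hs}f$ is the boundary current produced by the voltage $f$. The
inverse problem, which goes back to Gel'fand and to Calder\'on \cite{C}, is to
describe $\hs$ in terms of these measurements.

A $C^1$-diffeomorphism $\Phi$, with Jacobian matrix $D\Phi=(\partial_j\Phi_i)$,
carries the solutions of \eqref{cond} to the solutions for
\[
\Phi_*\hs=\frac{D\Phi\;\hs\;{}^t(D\Phi)}{|\det D\Phi|}\circ\Phi^{-1}.
\]
As Tartar observed (see \cite{KV}), the measurements do not change if $\Phi$
fixes the boundary, so one can only hope to find $\hs$ up to a change of
coordinates. Sylvester \cite{Sy} used isothermal coordinates to pass to the
isotropic problem, which was solved by Nachman \cite{Na} along the lines of
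Novikov's scheme \cite{No}. Less regular anisotropic conductivities were treated
by Sun and Uhlmann \cite{SU}, and bounded measurable ones by Astala, Lassas and
P\"aiv\"arinta \cite{ALP}; a constructive version of the latter work is in
\cite{HLS}. Henkin and Santacesaria \cite[Theorem 1]{HS} gave a reconstruction
procedure on domains of arbitrary connectivity.

Our aim is a simpler proof of their theorem, which we obtain in the following
form.

\begin{theo}\label{main}
Let $\hO\subset\R^2$ be a bounded Lipschitz domain, and let $\hs$ be a Lipschitz
conductivity which is isotropic at the points of $\partial\hO$. There is a
quasiconformal $C^1$-diffeomorphism $F$ of the plane such that $\sigma=F_*\hs$
is isotropic on $\Omega=F(\hO)$, and such that $\Omega$, $\sigma$ and
$F|_{\partial\hO}$ can be reconstructed from $\Lambda_{\hs}$.

The result is unique up to a biholomorphism. Namely, let $\hs_1$ satisfy the
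same hypotheses, with $\Lambda_{\hs_1}=\Lambda_{\hs}$, and let
$G:\hO\to\Omega_1$ be an orientation preserving $C^1$-diffeomorphism for which
$\sigma_1=G_*\hs_1$ is isotropic. Then there is a biholomorphism
$B:\Omega\to\Omega_1$ such that $\sigma_1\circ B=\sigma$ and $B^{-1}\circ G$ has
the boundary values $F|_{\partial\hO}$.
\end{theo}

In \cite{HS} the boundary is $C^1$, the conductivity is $C^2$ and isotropic near
the boundary, and $\Lambda_{\hs}$ is given on $C^1(\partial\hO)$. This space is
dense in $H^{1/2}(\partial\hO)$, so Theorem \ref{main} contains that statement.

Our main tool is the similarity principle of Bers and Vekua: a solution of
$\dbar m=A\overline m$ tending to $c$ at infinity equals $ce^s$, where $s$ is
bounded in terms of $|A|$ alone. Let $u$ solve \eqref{cond} and let $P$ be a
polynomial. In isothermal coordinates $m=e^{-P}\sigma^{1/2}\partial u$ satisfies
such an equation, and $|A|$ \emph{does not depend on $P$}. We use this three
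times. First, it shows that a Fredholm equation built from $\Lambda_{\hs}$ has
trivial kernel, and hence provides a solution $u_P$ with $m\to1$. Second, it
gives $\log|\nabla u_P|=\re P(F)+O(1)$ uniformly in $P$, and linear phases then
reveal $F$. Third, it controls the error in a formula which, for quadratic
phases, expresses $\partial\log\sigma$ through a contour integral $b(P)$ of
$\partial u_P$. The order of the steps is
\[
\Lambda_{\hs}\ \to\ \{u_P\}_{\deg P=1}\ \to\ F|_{\partial\hO},\ \Omega\ \to\
\{b(P)\}_{\deg P=2}\ \to\ \sigma .
\]

We quote the classical existence of isothermal coordinates, stated in
Section~2. Otherwise we need only textbook analysis: the Dirichlet principle,
interior elliptic regularity, elementary function theory, the Fredholm
alternative, and the theorems of Plancherel and Riesz--Thorin.

\begin{rem}
The proof in \cite{HS} takes the following from \cite{No}, \cite{Na} and
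\cite{Gu}: the reduction to $\hs=I$ near the boundary, the existence of Faddeev
solutions of a Schr\"odinger equation for all values of the spectral parameter,
their asymptotics in that parameter, their boundary integral equation, and the
solution of a $\dbar$-equation in the parameter. The proofs in \cite{ALP} and
\cite{HLS} rest instead on the theory of Astala and P\"aiv\"arinta \cite{AP}.
Harrach \cite{Ha} has recently found a new proof of the isotropic uniqueness
theorem of \cite{AP}, which keeps the comparison in the plane of the parameter.
These last four papers allow much rougher conductivities than we do. The argument
below has no Schr\"odinger equation, no Faddeev Green function and no equation in
the spectral parameter, and it finds $F$ from a bound for $m$, without any
asymptotics in the parameter.
\end{rem}

\begin{rem}
Most of the ingredients have a history. The first order equation for
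$\sigma^{1/2}\partial u$ comes from Brown and Uhlmann \cite{BU}, and Knudsen and
Tamasan \cite{KT} used it for reconstruction. Our equation \eqref{inteq} is a
variant of the boundary equations of \cite{No}, \cite{Na}, \cite{KT}. Reading $F$
from the growth of exponential solutions is the idea of \cite{Sy}, also used in
\cite{ALP} and \cite{HS}. Quadratic phases are due to Bukhgeim \cite{Bu}. The
work closest to Section~5 is that of Lakshtanov, Tejero and Vainberg \cite{LTV}.
They prove isotropic uniqueness with the same first order system, phases and
scattering data, using a Neumann series and the Hausdorff--Young inequality in a
complex frequency. We replace the series by the similarity principle, and we
integrate over the critical point of the phase, as is done for Schr\"odinger
operators in \cite{BTW} and \cite{CW}. The contribution of this note is to
combine these ideas so that one elementary lemma carries the whole anisotropic
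reconstruction.
\end{rem}

\section{The Beltrami equation and the similarity principle}

We regard $\R^2$ as $\CC$ and write
$\partial=\frac12(\partial_x-i\partial_y)$,
$\dbar=\frac12(\partial_x+i\partial_y)$. Integrals without a differential are
taken with respect to area, and solutions of \eqref{cond} are always real. An
object is called \emph{known} once it has been expressed through $\hO$ and
$\Lambda_{\hs}$.

In order to extend $\hs$ to the plane we need its boundary values. We find them
with singular harmonic functions, in the spirit of Alessandrini \cite{Al} (see
also \cite{Br}), and the two usual energy inequalities.

\begin{lem}\label{bdry}
Let $p\in\partial\hO$, and let $p_n\to p$ from outside the closure of $\hO$. Put
$v_n=\log|z-p_n|$ and $I_n=\int_{\hO}|\nabla v_n|^2$. Then
$\hs(p)=\lim I_n^{-1}\langle\Lambda_{\hs}v_n,v_n\rangle$.
\end{lem}

\begin{proof}
Let $u_n$ solve \eqref{cond} with the trace of $v_n$. Since $v_n$ is harmonic,
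$I_n=\int_{\hO}\nabla u_n\cdot\nabla v_n$. The Cauchy--Schwarz inequality and the
Dirichlet principle give, respectively,
\[
I_n^2\Big(\int_{\hO}\hs^{-1}\nabla v_n\cdot\nabla v_n\Big)^{-1}
\le\langle\Lambda_{\hs}v_n,v_n\rangle
\le\int_{\hO}\hs\nabla v_n\cdot\nabla v_n .
\]
Now $|\nabla v_n|^2=|z-p_n|^{-2}$ and $\hO$ contains a sector with vertex $p$, so
$I_n\to\infty$ by Fatou's lemma. The probability densities $|\nabla v_n|^2/I_n$
on $\hO$ therefore concentrate at $p$. After division by $I_n$, both bounds tend
to the scalar $\hs(p)$.
\end{proof}

Fix $R$, depending only on $\hO$, such that the closure of $\hO$ lies in
$\{|z|<R/2\}$, and put
\[
D=\{|z|<R\},\qquad N=\{R/2<|z|<R\}.
\]
Let $g$ be equal to $\hs$ on $\partial\hO$ and to $1$ on $\{|z|\ge R/2\}$, and
let $L$ be its Lipschitz constant on the union $X$ of these two sets. We define
\[
\hs(z)=\inf_{p\in X}\big(g(p)+L|z-p|\big)\,I,\qquad z\notin\hO .
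\]
Then $\hs$ is a Lipschitz conductivity on $\CC$, known outside $\hO$ and equal to
$I$ for $|z|\ge R/2$. The following standard gluing argument (compare
\cite[Section 2]{AP}) lets us work on $D$, whatever the topology of $\hO$.

\begin{lem}\label{glue}
If $u\in H^1(D)$ solves \eqref{cond} and $u|_{\partial D}$ is known, then $u$ is
known on $D'=D\setminus(\hO\cup\partial\hO)$.
\end{lem}

\begin{proof}
For $U\in H^1(D')$ with $U=u$ on $\partial D$, consider the known functional
\[
\int_{D'}\hs\nabla U\cdot\nabla U
+\langle\Lambda_{\hs}(U|_{\partial\hO}),U|_{\partial\hO}\rangle .
\]
It is the energy of the function in $H^1(D)$ obtained by continuing $U$ into
$\hO$ as a solution of \eqref{cond}. By the Dirichlet principle on $D$, its only
minimizer is $u|_{D'}$.
\end{proof}

We now use the classical theorem on the Beltrami equation
(\cite[Chapter V]{Ah}, \cite[Chapter II]{Ve}): \emph{if $\mu$ is Lipschitz and
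compactly supported, and $\sup|\mu|<1$, there is an orientation preserving
quasiconformal $C^1$-diffeomorphism $F$ of $\CC$ with $\dbar F=\mu\,\partial F$
and $F(z)=z+O(1/z)$ at infinity.} We take
\[
\mu=\frac{\hs^{22}-\hs^{11}-2i\hs^{12}}{\hs^{11}+\hs^{22}+2\sqrt{\det\hs}},
\]
so that $|dz+\mu\,d\overline z|^2$ is proportional to the quadratic form of
$\hs^{-1}$. Then ${}^t(DF)\,DF$ is proportional to $\hs^{-1}$, which means that
$F_*\hs$ is isotropic. Comparing determinants,
\[
\sigma:=F_*\hs=\sqrt{\det\hs}\circ F^{-1}.
\]
This function is Lipschitz, and equals $1$ outside the compact set
$S=F(\{|z|\le R/2\})$. Hence
\[
a=-\tfrac12\,\partial\log\sigma
\]
is bounded and supported in $S$. For $|z|>R/2$ the map $F$ is holomorphic, with
$F'\ne0$ and $F'(\infty)=1$. From now on $C$ denotes constants which depend only
on $R$ and on the extended conductivity.

Let $u\in H^1(D)$ solve \eqref{cond}. Then $v=u\circ F^{-1}$ solves
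$\nabla\cdot(\sigma\nabla v)=0$ in $F(D)$. As $\sigma$ is Lipschitz,
$v\in H^2_{\rm loc}$ (\cite[Theorem 8.8]{GT}), and the equation reads
$2\sigma\,\dbar\partial v+\dbar\sigma\,\partial v+\partial\sigma\,\dbar v=0$.
Since $v$ is real, this says that $W=\sigma^{1/2}\partial v$ satisfies
$\dbar W=a\overline W$. Consequently, for every polynomial $P(w)$,
\begin{equation}\label{meq}
m=e^{-P}\sigma^{1/2}\,\partial(u\circ F^{-1})
\quad\text{satisfies}\quad
\dbar m=a\,e^{\overline P-P}\,\overline m .
\end{equation}
The coefficient has modulus $|a|$, whatever $P$ is.

Let $\Cau$ and $\overline\Cau$ denote convolution with $1/(\pi w)$ and
$1/(\pi\overline w)$. If $g$ is bounded and supported in $S$, then $\Cau g$ is
continuous, belongs to $H^1_{\rm loc}$, tends to $0$ at infinity, and
$\dbar\Cau g=g$. By H\"older's inequality,
\begin{equation}\label{holder}
\|\Cau g\|_\infty\le C\|g\|_{L^3(S)} .
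\end{equation}
Here is the similarity principle \cite{Ve} in the form that we need.

\begin{lem}\label{sim}
Let $A$ and $g$ be bounded functions supported in $S$, with $|A|\le|a|$. Suppose
that $m\in H^1_{\rm loc}(\CC)$ satisfies $\dbar m=A\overline m+g$ and tends to
$c$ at infinity. Then
\[
m=e^{s}\big(c+\Cau(e^{-s}g)\big),
\]
where $s$ is continuous and $|s|\le C$.
\end{lem}

\begin{proof}
Put $s=\Cau(A\overline m/m)$, the quotient being $0$ where $m=0$. Then $|s|\le C$
by \eqref{holder}, and $\dbar(e^{-s}m)=e^{-s}g$. So $e^{-s}m-\Cau(e^{-s}g)$ is
entire and tends to $c$ at infinity. By Liouville's theorem it equals $c$.
\end{proof}

\section{An integral equation for the solutions $u_P$}

We parametrize the solutions of \eqref{cond} on $D$ by the space $\HH$ of square
integrable holomorphic functions on $D$, viewed as a real Hilbert space. For
$h\in\HH$ let $v^h=2\re\int_0^zh(t)\,dt$, a harmonic function with
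$\partial v^h=h$. Let $u^h$ be the solution of \eqref{cond} with
$u^h-v^h\in H^1_0(D)$.

The difference $u^h-v^h$ has $H^1$ norm at most $C\|h\|$, is harmonic in $N$, and
vanishes on $\partial D$. By odd reflection it extends harmonically to the
annulus $R/2<|z|<2R$. Therefore
\[
Kh=\partial(u^h-v^h)
\]
is holomorphic in this annulus, and is bounded on each compact subset by a
multiple of $\|h\|$. The real-linear operator $K$ is known, by Lemma \ref{glue}.
For a polynomial $Q$ we set
\[
T_Qh(z)=\frac1{2\pi i}\int_{|t|=3R/2}\frac{e^{Q(z)-Q(t)}}{t-z}\,Kh(t)\,dt .
\]
When $\|h\|\le1$ these functions are holomorphic and locally uniformly bounded in
$|z|<3R/2$. By Montel's theorem, $T_Q$ is a compact operator on $\HH$.

\begin{prop}\label{fred}
Let $P$ be a polynomial, and let $Q$ be the polynomial part of the Laurent series
of $P\circ F$ in $|z|>R/2$. The equation
\begin{equation}\label{inteq}
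h+T_Qh=e^{Q}
\end{equation}
has exactly one solution $h\in\HH$. Put $u_P=u^h$. The function $m$ attached to
$u_P$ by \eqref{meq} extends to a solution $m_P\in H^1_{\rm loc}(\CC)$ of the
equation in \eqref{meq} which tends to $1$ at infinity. Moreover $m_P=e^s$, where
$s$ is continuous and $|s|\le C$, with $C$ independent of $P$.
\end{prop}

\begin{proof}
Suppose that $h+T_Qh=ce^Q$ for a constant $c$. In $N$ we have
$e^{-Q}\partial u^h=e^{-Q}h+e^{-Q}Kh$. By Cauchy's formula, the nonnegative
powers in the Laurent series of $e^{-Q}Kh$ add up to $e^{-Q}T_Qh$. Hence
\[
e^{-Q}\partial u^h=c+\sum_{n\ge1}c_nz^{-n}\quad\text{in }N,
\]
and this series converges for all $|z|>R/2$. If $m$ is attached to $u^h$ by
\eqref{meq}, the chain rule gives
\begin{equation}\label{ext}
m(F(z))=\frac{e^{-P(F(z))}\,\partial u^h(z)}{F'(z)}
=\frac{e^{Q(z)-P(F(z))}}{F'(z)}\Big(c+\sum_{n\ge1}c_nz^{-n}\Big),
\qquad z\in N.
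\end{equation}
The last expression is holomorphic for $|z|>R/2$ and tends to $c$ at infinity. It
extends $m$ holomorphically to $\CC\setminus S$, where $a=0$, so the equation in
\eqref{meq} holds on all of $\CC$. By Lemma \ref{sim}, $m=ce^s$.

If $c=0$, then $m=0$ and $u^h$ is constant. So is $v^h$, which has the same
trace, and thus $h=0$. By the Fredholm alternative $h\mapsto h+T_Qh$ is
invertible. The case $c=1$ gives the remaining assertions.
\end{proof}

In particular $u_P\in C^1(D)$. If $Q$ is known, then \eqref{inteq} and Lemma
\ref{glue} give $\nabla u_P$ on $D'$, and by continuity on $D\setminus\hO$.

\section{Reconstruction of $F|_{\partial\hO}$ and of the domain $\Omega$}

For $P(w)=\lambda w$ we have $Q(z)=\lambda z$, because $F(z)=z+O(1/z)$. So
$\nabla u_{\lambda w}$ is known on $D\setminus\hO$ for every $\lambda\in\CC$,
before anything has been learned about $F$.

\begin{prop}\label{recF}
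For all $z\in D$ and $\tau>0$,
\[
\Big|F(z)-\frac{\log|\nabla u_{\tau w}(z)|
+i\log|\nabla u_{-i\tau w}(z)|}{\tau}\Big|\le\frac C\tau .
\]
\end{prop}

\begin{proof}
By Proposition \ref{fred},
$|\nabla(u_P\circ F^{-1})|=2\sigma^{-1/2}e^{\re(P+s)}$. The functions $s$ and
$\log\sigma$ are bounded by $C$, and so are $DF$ and $(DF)^{-1}$ on $D$. Hence
\[
\big|\log|\nabla u_P(z)|-\re P(F(z))\big|\le C,\qquad z\in D.
\]
For $P=\tau w$ and $P=-i\tau w$, the term $\re P(F)$ equals $\tau\re F$ and
$\tau\im F$ respectively.
\end{proof}

Letting $\tau\to\infty$ we obtain $F$ on $D\setminus\hO$, and in particular on
every component of $\partial\hO$. We also obtain $\Omega=F(\hO)$: as $F$ is an
orientation preserving diffeomorphism, $\Omega$ is the set of points around which
the image of the oriented boundary $\partial\hO$ has winding number one.

\section{The scattering amplitude and the reconstruction of $\sigma$}

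Since $F$ is now known on $N$, the polynomial $Q$ is known for every $P$. So is
the scattering amplitude
\[
b(P)=\frac1{2i}\int_{|z|=3R/4}e^{-P(F(z))}\,\partial u_P(z)\,dz .
\]
By \eqref{inteq} it depends continuously on the coefficients of $P$. By
\eqref{ext} the integrand is $m_P(w)\,dw$ with $w=F(z)$, and Stokes' theorem
gives
\begin{equation}\label{amp}
b(P)=\int a\,e^{\overline P-P}\,\overline{m_P}.
\end{equation}
For $\tau>0$ and $\zeta\in\CC$ we use the two phases
\[
P^+_{\tau,\zeta}(w)=\frac\tau4(w-\zeta)^2,\qquad
P^-_{\tau,\zeta}(w)=\frac\tau4(w-\zeta)^2+\frac{i\pi}2 .
\]
They give opposite coefficients in \eqref{meq}, so the terms quadratic in $a$
cancel in the difference of the two amplitudes.

\begin{prop}\label{reca}
In $L^{3/2}_{\rm loc}(\CC)$, with respect to the variable $\zeta$,
\[
a(\zeta)=\lim_{\tau\to\infty}\frac{\tau}{4\pi}
\big(b(P^+_{\tau,\zeta})-b(P^-_{\tau,\zeta})\big).
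\]
\end{prop}

The proof uses two familiar properties of the function
$e_\tau(x+iy)=e^{-i\tau xy}$.

\begin{lem}\label{fres}
As $\tau\to\infty$, $\frac\tau{2\pi}\,e_\tau*a\to a$ in $L^2(\CC)$. For every
$g\in L^{3/2}(\CC)$ with compact support,
$\|e_\tau*g\|_3\le(2\pi/\tau)^{2/3}\|g\|_{3/2}$.
\end{lem}

\begin{proof}
Convolution with $\frac\tau{2\pi}e_\tau$ is the Fourier multiplier
$e^{ik_1k_2/\tau}$, which has modulus one and tends to $1$ pointwise. By
Plancherel's theorem this proves the first claim, and shows that convolution with
$e_\tau$ has norm $2\pi/\tau$ on $L^2$. Its norm from $L^1$ to $L^\infty$ is $1$,
so the second claim follows from the Riesz--Thorin theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reca}]
Write $m_\pm$ and $b_\pm$ for $m_P$ and $b(P)$ with $P=P^\pm_{\tau,\zeta}$, and
put $A(w)=a(w)\,e_\tau(\zeta-w)$. Then $\dbar m_\pm=\pm A\overline{m_\pm}$, and
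Liouville's theorem gives $m_\pm=1\pm\Cau(A\overline{m_\pm})$. With $d=m_+-m_-$
it follows that $m_++m_-=2+\Cau(A\overline d)$. We insert this in \eqref{amp}. By
Fubini's theorem, and because the kernel of $\overline\Cau$ is odd,
\begin{equation}\label{born}
b_+-b_-=\int A\,\overline{(m_++m_-)}=2\,(e_\tau*a)(\zeta)-\rho(\zeta),
\qquad \rho(\zeta)=\int(\overline\Cau A)\,\overline A\,d .
\end{equation}
By Lemma \ref{fres} it suffices to prove that $\tau\|\rho\|_{3/2}\to0$.

The functions $r_\pm=m_\pm-1\mp\Cau A$ tend to $0$ at infinity and satisfy
\[
\dbar r_\pm=\pm A\,\overline{r_\pm}+A\,\overline{(\Cau A)} .
\]
Lemma \ref{sim} and \eqref{holder} give
$\|r_\pm\|_\infty\le C\|\Cau A\|_{L^3(S)}$. Since $d=2\,\Cau A+r_+-r_-$,
H\"older's inequality yields
\begin{equation}\label{rho}
|\rho(\zeta)|\le C\,\|\overline\Cau A\|_{L^3(S)}\,\|\Cau A\|_{L^3(S)} .
\end{equation}

For fixed $w$ we have $\Cau A(w)=(e_\tau*g_w)(\zeta)$, where
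$g_w(t)=a(t)/(\pi(w-t))$ is bounded in $L^{3/2}$ uniformly in $w$. By Lemma
\ref{fres}, with $\zeta=\xi+i\eta$,
\[
\int_{\CC}\|\Cau A\|_{L^3(S)}^3\,d\xi\,d\eta
=\int_{w\in S}\|e_\tau*g_w\|_3^3\le C\tau^{-2}.
\]
The same bound holds for $\overline\Cau A$, on replacing $w-t$ by its conjugate.
From \eqref{rho} and the Cauchy--Schwarz inequality we get
$\int|\rho|^{3/2}\le C\tau^{-2}$, that is,
$\tau\|\rho\|_{3/2}\le C\tau^{-1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The map $F$ was defined in Section~2, and $F|_{\partial\hO}$ and $\Omega$ were
found in Section~4. Proposition \ref{reca} gives $a$. The function $\log\sigma$
has compact support and $\dbar\log\sigma=-2\overline a$, so
\[
\sigma=\exp(-2\,\Cau\overline a).
\]
This completes the reconstruction.

Now let $\hs_1$ and $G$ be as in the statement. The procedure uses only $\hO$ and
the Dirichlet-to-Neumann operator. Hence the map $F_1$ that Section~2 attaches to
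$\hs_1$ satisfies $F_1=F$ on $\partial\hO$, $F_1(\hO)=\Omega$ and
$(F_1)_*\hs_1=\sigma$. The diffeomorphism $B=G\circ F_1^{-1}:\Omega\to\Omega_1$
preserves orientation, and $B_*\sigma=\sigma_1$. Both conductivities are
isotropic, so $DB\;{}^t(DB)$ is a multiple of $I$. Thus $B$ is holomorphic and
$\sigma_1\circ B=\sigma$. Finally, $B^{-1}\circ G=F_1$ has the boundary values
$F|_{\partial\hO}$.
\end{proof}

\end{document}
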